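\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\eMod}{{\rm Mod}^*}

\begin{document}

\title[Two generators for the mapping class group]
{A short proof that two elements generate the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korkmaz showed that the mapping class group of an orientable surface with at most one
boundary component has a generating pair containing a Dehn twist. We give a short proof,
for the same pair, which reduces the theorem to the fact that $4$ is invertible modulo
$2g+1$. The same method yields his generating pair for the extended mapping class group.
His pair of torsion generators is then obtained from the first pair by a normality argument.
\end{abstract}

\maketitle
\setcounter{secnumdepth}{1}

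\section{Introduction}

Fix a compact connected oriented surface $\Sigma$ of genus $g\geq 1$ whose boundary is a
single circle. Its orientation-preserving diffeomorphisms, taken up to isotopy, form the
group $\Mod_g^1$ when maps and isotopies fix $\partial\Sigma$ pointwise, and the group
$\Mod_{g,1}$ when they need not. The second is the quotient of the first by the twist
about the boundary. Admitting orientation-reversing maps enlarges $\Mod_{g,1}$ to the
extended mapping class group $\eMod_{g,1}$. Capping the boundary maps these last two
groups onto the groups $\Mod_g$ and $\eMod_g$ of the closed surface, so all generating
sets below descend to the closed case.

Finite sets of twist generators go back to Dehn~\cite{d} and Lickorish~\cite{l}. For
$g\geq2$, Humphries~\cite{h} found $2g+1$ twists $B,A_1,\ldots,A_{2g}$ generating
$\Mod_g$, and Johnson~\cite{j} extended this to $\Mod_g^1$. Wajnryb~\cite{w} gave the first
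generating pair. With $S=A_{2g}\cdots A_2A_1$, Korkmaz~\cite{k} then proved three
theorems: for $g\geq2$, the pair $B,S$ generates $\Mod_g^1$; for $g\geq 2$ and a
certain reflection $R$, the pair $B,SR$ generates $\eMod_{g,1}$; and $\Mod_{g,1}$ is
generated by two torsion elements, which for $g\geq3$ are $S$ and $BSB^{-1}$. The third
answered a question of Brendle and Farb~\cite{bf}. Other generating pairs have been found
since, for instance in~\cite{bk,y}; see the survey~\cite{apy}.

Korkmaz's proofs follow curves, with the help of figures, through products of twists
whose length grows with $g$. Each of the three treats even and odd genus separately, and
the third needs a further computation in genus three.

We prove all three theorems, with the same generators and in the same genera, without
these computations. The twists $A_i$ satisfy the relations of the braid group on
$2g+1$ strands. Hence there is a twist $A_{i,j}$ for each pair of strands, the image of a
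band generator of Birman, Ko and Lee~\cite{bkl}. Our main observation is the identity
$$A_{1,5}=(SB)^{-1}B\,(SB).$$
Once it is known, the first theorem follows just as one shows that the cycle
$(1\,2\,\cdots\,n)$ and the transposition $(1\,5)$ generate the symmetric group when $n$
is odd. The second theorem follows from the same identity, and the third is deduced
from the first.

The generators are Korkmaz's, as is the plan of recovering the Humphries twists from
them. The properties of band generators that we need come from~\cite{bkl}, and the
resulting description of subgroups by partitions of the strands is noted in~\cite{nv}.
We include their proofs. Apart from elementary properties of Dehn twists, the proof of the
first theorem quotes only the Humphries--Johnson theorem, on which~\cite{k} also rests.

\section{Preliminaries}

Curves and diffeomorphisms are considered up to isotopy, and in a product the rightmost
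factor acts first. A capital letter stands for the right Dehn twist about the curve named
by the same lowercase letter. We use the following facts about simple closed curves $c,d$
without comment (see~\cite[Chapter~3]{fm}).
\begin{itemize}
\item If $F(c)=d$, then $FCF^{-1}=D^{\pm1}$, with exponent $+1$ when $F$ preserves
orientation. So a subgroup containing $F$ and $C$ contains $D$.
\item If $c$ and $d$ are disjoint, then $C(d)=d$ and $CD=DC$.
\item If $c$ and $d$ cross exactly once, then $C(d)=D^{-1}(c)$.
\end{itemize}

To model $\Sigma$, take a disc in the $yz$-plane with $g$ holes centered on the $y$-axis,
thicken it, and remove from the boundary surface a disc around its right end. We do this
symmetrically with respect to the planes $x=0$ and $z=0$. From left to right, let
$a_1,a_3,\ldots,a_{2g-1}$ be the circles of $\Sigma$ in the plane $z=0$, and let
$a_2,a_4,\ldots,a_{2g}$ be those in the plane $x=0$, the rims of the holes. These curves
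form a chain: $a_i$ crosses $a_{i+1}$ once, and all other pairs are disjoint. For $g\geq2$,
the plane perpendicular to the $y$-axis through the center of the second hole cuts $\Sigma$
in two circles. Let $b$ be the one in $z>0$. It crosses $a_4$ once and misses the other $a_i$.

\begin{theorem}[\cite{h,j}]\label{thm:hj}
For $g\geq2$, the twists $B,A_1,\ldots,A_{2g}$ generate $\Mod_g^1$.
\end{theorem}

Throughout, $n=2g+1$ and $S=A_{n-1}\cdots A_2A_1$. For $1\leq i<j\leq n$ put
\begin{equation}\label{eq:band}
a_{i,j}=a_{j,i}=A_{j-1}\cdots A_{i+1}(a_i)=A_i^{-1}\cdots A_{j-2}^{-1}(a_{j-1}).
\end{equation}
Thus $a_{i,i+1}=a_i$. To pass from the first expression to the second, replace
$A_{i+1}(a_i)$ by $A_i^{-1}(a_{i+1})$, commute $A_i^{-1}$ to the far left, and repeat.
From now on the two indices of $a_{i,j}$ are read modulo $n$. The next two lemmas
correspond to Lemma~2.3(III) and Proposition~2.1 of~\cite{bkl}.

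\begin{lemma}\label{lem:rot}
We have $S^{-1}(a_{i,j})=a_{i+1,j+1}$ for all distinct $i,j\in\Z/n$.
\end{lemma}
\begin{proof}
For $1\leq i<2g$,
$$S(a_{i+1})=A_{n-1}\cdots A_{i+1}A_i(a_{i+1})=A_{n-1}\cdots A_{i+2}(a_i)=a_i.$$
By~\eqref{eq:band}, this gives the lemma for $1\leq i<j<n$. The remaining case $j=n$ is
$$S(a_{1,i+1})=SA_1^{-1}\cdots A_{i-1}^{-1}(a_i)=A_{n-1}\cdots A_i(a_i)=a_{i,n},$$
which completes the proof.
\end{proof}

Given a subgroup of $\Mod_g^1$ or of $\eMod_{g,1}$, write $i\sim j$ if $i=j$ or
if the subgroup contains $A_{i,j}$.

\begin{lemma}\label{lem:eq}
For every subgroup, $\sim$ is an equivalence relation on $\Z/n$.
\end{lemma}
\begin{proof}
Let $1\leq i<j<k\leq n$. The two factors of
$$(A_{k-1}\cdots A_{j+1})(A_i^{-1}\cdots A_{j-2}^{-1})$$
commute, and by~\eqref{eq:band} their product takes the curves
$a_{j-1}$, $a_j$, $A_j(a_{j-1})$ to $a_{i,j}$, $a_{j,k}$, $a_{i,k}$, respectively.
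Therefore $a_{i,j}$ crosses $a_{j,k}$ once, and
$$a_{i,k}=A_{j,k}(a_{i,j})=A_{i,j}^{-1}(a_{j,k}).$$
So a subgroup containing two of $A_{i,j},A_{j,k},A_{i,k}$ contains the third.
\end{proof}

\section{The mapping class group $\Mod_g^1$}

Let $g\geq2$ and $G=\langle B,S\rangle\subset\Mod_g^1$. We find one twist $A_{i,j}$ in $G$,
and the two lemmas above supply all the others.

\begin{lemma}\label{lem:key}
$SB(a_{1,5})=b$.
\end{lemma}
\begin{proof}
We have $a_{1,5}=A_1^{-1}A_2^{-1}A_3^{-1}(a_4)$, and $B$ commutes with $A_1,A_2,A_3$. Hence
$SB(a_{1,5})=A_{2g}\cdots A_5A_4B(a_4)=A_{2g}\cdots A_5(b)=b$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $g\geq2$, the elements $B$ and $S$ generate $\Mod_g^1$.
\end{theorem}
\begin{proof}
Let $\sim$ be the equivalence relation defined by $G$. Lemma~\ref{lem:key} gives $1\sim5$,
and then Lemma~\ref{lem:rot} gives $i\sim i+4$ for all $i\in\Z/n$. Since $n$ is odd, $4$
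generates $\Z/n$, so there is only one equivalence class. Thus $G$ contains
$A_i=A_{i,i+1}$ for $1\leq i\leq 2g$, as well as $B$, and Theorem~\ref{thm:hj} applies.
\end{proof}

\section{The extended mapping class group $\eMod_{g,1}$}

Let $R$ be the reflection of $\Sigma$ in the plane $z=0$; it preserves each $a_i$.
Put $T=SR$ and, for $g\geq2$, let $H=\langle B,T\rangle\subset\eMod_{g,1}$. We show that $T$
behaves enough like $S$ for Lemmas~\ref{lem:eq} and~\ref{lem:key} to be used again.

Let $N_i$ be a thin regular neighborhood of $a_i\cup a_{i+1}\cup a_{i+2}$, symmetric in
the planes $x=0$ and $z=0$. It is a torus with two boundary components, and $b$ is
isotopic to a boundary component of $N_1$. Since $S^{-1}$ shifts the chain,
\begin{equation}\label{eq:bdry}
S^{-k}(b)\ \mbox{ is a boundary component of }N_{k+1}\qquad(0\leq k\leq 2g-3).
\end{equation}

\begin{lemma}\label{lem:T}
{\rm (i)} $T^{-1}(b)=S^{-1}(b)$.

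{\rm (ii)} If $1\leq i<j\leq n$ are both odd, then $T^{-2}(a_{i,j})=a_{i+2,j+2}$.
\end{lemma}
\begin{proof}
(i) The plane $x=0$ meets $N_2$ only in $a_2\cup a_4$, so $N_2$ has one boundary component on
each side of this plane. The reflection $R$ preserves $N_2$ and each side.
By~\eqref{eq:bdry} it fixes $S^{-1}(b)$, and $T^{-1}=RS^{-1}$.

(ii) Write $T^{-2}=FS^{-1}$ with $F=RS^{-1}R$. The map $F$ preserves orientation and takes
$a_k$ to $a_{k+1}$ for $k<2g$. By~\eqref{eq:band}, it takes $a_{k,l}$ to $a_{k+1,l+1}$
whenever neither index is $n$. As $n$ is odd, this applies to
$S^{-1}(a_{i,j})=a_{i+1,j+1}$.
\end{proof}

\begin{theorem}\label{thm:ext}
For every $g\geq2$, the elements $B$ and $T$ generate $\eMod_{g,1}$.
\end{theorem}
\begin{proof}
Let $\sim$ be the equivalence relation defined by $H$. By Lemmas~\ref{lem:key}
and~\ref{lem:T}(i), $a_{1,5}=B^{-1}T^{-1}(b)$. Applying $T^{-2}$ repeatedly, we obtain
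$$1\sim5,\quad 3\sim7,\quad\ldots,\quad n-4\sim n,\quad n-2\sim2.$$
Hence $2\sim n-2\sim n-6\sim\cdots$, and this descending sequence of odd numbers ends at
$1$ or $3$. So $H$ contains $A_1$ or $A_2$. Because $T(a_{i+1})=a_i$, it contains every
$A_i$, and therefore the index two subgroup $\Mod_{g,1}$. It also contains the
orientation-reversing element $T$.
\end{proof}

\noindent{\bf Remark.} In genus one, $A_1$ and $A_2$ generate $\Mod_1^1$, and
$S(a_2)=T(a_2)=a_1$. So Theorems~\ref{thm:main} and~\ref{thm:ext} hold there with $A_1$ in
place of $B$.

\section{Two generators of finite order}

We deduce from Theorem~\ref{thm:main} that $S$ and $BSB^{-1}$ generate when $g\geq 3$, by
showing that they generate a normal subgroup. Two standard facts are needed.

First, $\Mod_g^1$ is perfect for $g\geq3$ (see~\cite{p} and~\cite[Section~5.1]{fm}). Indeed,
its abelianization is generated by the common class $t$ of the nonseparating twists, and
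the lantern relation gives $4t=3t$.

Second, in $\Mod_{g,1}$ the element $S^n$ is the half turn $J$ about the $y$-axis. To recall
why, note that $\Sigma/J$ is a disc with $n$ branch points, and that $A_i$ lifts the standard
braid generator $\sigma_i$. So $S^n$ lifts $(\sigma_{n-1}\cdots\sigma_1)^n$, the twist about the
boundary of the disc~\cite[Sections~9.2 and~9.4]{fm}. As the circle $\partial\Sigma$ covers
that boundary twice, the lift makes half a turn across a collar and equals $J$ outside
it. Since $S$ permutes the $n$ curves $a_{i,i+1}$ cyclically, its order in $\Mod_{g,1}$ is
$2n=4g+2$.

The next lemma uses the familiar way of writing $UBU^{-1}B^{-1}$ as $U$ times a conjugate
of $U^{-1}$, as in~\cite{luo,k}. Perfectness is used much as it is in the criterion of Lanier and
Margalit~\cite{lm} for normal generation.

\begin{lemma}\label{lem:normal}
Let $\Gamma$ be a perfect group generated by two elements $B$ and $S$. Suppose that
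$\langle S\rangle$ is generated by elements $U$ for which $UBU^{-1}$ commutes with $B$.
Then $S$ and $BSB^{-1}$ generate $\Gamma$.
\end{lemma}
\begin{proof}
Put $K=\langle S,BSB^{-1}\rangle$ and $K'=B^{-1}KB=\langle B^{-1}SB,S\rangle$. For each $U$ as
in the statement, the relation $B^{-1}(UBU^{-1})=(UBU^{-1})B^{-1}$ can be written
$$(B^{-1}UB)\,U^{-1}=U\,(BUB^{-1})^{-1}.$$
So $B^{-1}UB\in K$ and $BUB^{-1}\in K'$. As these $U$ generate $\langle S\rangle$, we get
$K=K'$. Thus $B$ and $S$ both normalize $K$. The quotient $\Gamma/K$ is cyclic and perfect,
hence trivial.
\end{proof}

\begin{theorem}\label{thm:tor}
For every $g\geq1$, the groups $\Mod_{g,1}$ and $\Mod_g$ have a generating pair of torsion
elements. For $g\geq3$ one can take $S$ and $BSB^{-1}$.
\end{theorem}
\begin{proof}
Let $g\geq3$. The curve $b$ lies in the half-space $z>0$, and $S^n=J$ exchanges this
half-space with $z<0$. So $S^n(b)$ is disjoint from $b$. The plane $z=0$ meets $N_3$ only in
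$a_3\cup a_5$, so by~\eqref{eq:bdry} it misses $S^{-2}(b)$. Hence one of $S^{-2}(b)$ and
$S^{n-2}(b)$ lies in $z<0$, and is also disjoint from $b$. Since $n$ is prime to both $2$
and $n-2$, either of these two powers generates $\langle S\rangle$ together with $S^n$.
By Theorem~\ref{thm:main}, Lemma~\ref{lem:normal} now applies to $\Gamma=\Mod_{g,1}$.

In low genus we use the same pairs as~\cite{k}. For $g=1$, the elements $S$ and
$A_1S$ generate, and $(A_1S)^2=S^3$ has finite order. For $g=2$, the elements $S$ and $BS$
generate by Theorem~\ref{thm:main}. Here $a_1,a_2,a_3,a_4,b$ is a chain, so by the chain
relation~\cite[Section~4.4]{fm}, $(BS)^6$ is the product of the twists about the two boundary
curves of its neighborhood. One of these bounds a disc and the other is parallel to
$\partial\Sigma$. Thus $(BS)^6=1$ in $\Mod_{2,1}$.
\end{proof}

\end{document}
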